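\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Misspecified ABC at Every Tolerance:\\ Gaussian Limits and a Cube-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under model misspecification, the existing limit theory for accept/reject approximate Bayesian computation (ABC) requires the tolerance $\eps_n$ to be at least the minimal distance $\eps^*$ between model and data, up to sampling error. We describe the ABC posterior below this threshold, down to vanishing tolerances. Our conditions cover sample quantiles and light-tailed sample averages, which may be discrete or Hilbert space valued. When $\eps_n\to\eps^*$ and $\sqrt n(\eps^*-\eps_n)\to\infty$, the posterior is asymptotically Gaussian, around a point that moves with the tolerance. The same holds at every smaller level that satisfies a nondegeneracy condition. We obtain the exact rate of concentration on the usual pseudo-true value. It improves from the known $n^{-1/4}$ to $n^{-1/3}$, and in general no tolerance with a subexponential simulation cost does better. The coverage of credible intervals jumps from one to zero at an explicit threshold. For summaries with polynomial tails, we halve the tail exponent needed in the known shape theorem, and we find the range of acceptance rates over which the new limit holds for averages. Both exponents are sharp.
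\end{abstract}

\section{Introduction}

Approximate Bayesian computation (ABC) replaces the evaluation of a likelihood by simulation. In its accept/reject form, a value $\theta\in\R^k$ is drawn from the prior, and pseudo-data $\z$ of the same size $n$ as the observed data $\y$ are generated from the model $P_\theta$. The draw is kept if $\|\eta(\z)-\eta(\y)\|\le\eps$, where $\eta$ is a summary statistic and $\eps$ a tolerance. When the model can reproduce the observed summaries, the large sample behaviour of the output is well understood (Frazier et al., 2018; Li and Fearnhead, 2018). The model is misspecified, or incompatible in the sense of Marin et al.\ (2014), when the limit $b_0$ of $\eta(\y)$ lies at a distance $\eps^*>0$ from the set of limits $b(\theta)$ of $\eta(\z)$.

The basic theory for this case is due to Frazier, Robert and Rousseau (2020), hereafter FRR. Their Theorem 1 shows that the ABC posterior concentrates on the minimiser $\theta^*$ of $\|b(\theta)-b_0\|$ when $\eps_n$ decreases to $\eps^*$. Their Theorem 2 finds the limiting shape when $\sqrt n(\eps_n-\eps^*)$ is bounded below. That shape is never Gaussian, and its spread is at least of order $n^{-1/4}$. For smaller tolerances they give an example in which concentration on $\theta^*$ fails. The concentration results for ABC based on discrepancies between empirical distributions also place the tolerance above $\eps^*$ (Bernton et al., 2019; Frazier, 2020; Legramanti et al., 2025).

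The closest work that we know of below $\eps^*$ is Dewaskar et al.\ (2023). For a fixed parameter and tolerance, they identify the exponential decay rate of the coarsened likelihood of Miller and Dunson (2019). Such a logarithmic limit does not determine the spread or the shape of the posterior, and it vanishes at $\theta^*$ when $\eps_n\to\eps^*$. Ridgway (2017) and Frazier et al.\ (2021) study misspecification for other pseudo-posteriors, based on an exponential kernel and on synthetic likelihood.

The omitted range matters. We will see that the theorems of FRR correspond to acceptance rates of order $n^{-k/4}$ or more, so the customary rate $n^{-k/2}$ already lies outside them. The following instance of their Example 2 shows what happens there.

\medskip
\noindent\textbf{Example 1:} Let $\theta$ be uniform on $[-1/2,2]$ and let the $z_i$ be iid $\N((\theta,\theta)^\top,(1+\theta)^2I_2)$. Take the sample mean as summary, and suppose that $\eta(\y)=(1,-1)^\top+O_P(n^{-1/2})$. Then $\theta^*=0$ and $\eps^*=\sqrt2$. Our results show that, if $\eps_n\to\eps\in[0,\sqrt2)$, the posterior is asymptotically Gaussian with variance of order $1/n$, and concentrates on
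\begin{equation}\label{ex}
\theta_\eps=\tan\{\arccos(\eps/2)-\pi/4\}.
\end{equation}
This point moves from $0$ to $1$ as $\eps$ decreases. If $\eps_n=\sqrt2-D_n$ with $n^{-1/2}\ll D_n\ll1$, the posterior is again Gaussian, with centre about $D_n/\sqrt2$ and variance about $1/(\sqrt2\,nD_n)$. Lowering the tolerance thus reduces the spread and creates a bias. The two balance at $D_n\asymp n^{-1/3}$.\hfill$\square$
\medskip

Section 2 proves that this picture is general. It extends both theorems of FRR to the tolerances below $\eps^*$, under large deviation conditions that are stronger than their tail conditions. Section 3 translates the results into acceptance rates and coverage. Section 4 returns to polynomial tails. There we sharpen the shape theorem of FRR in their own setting, show that their conditions alone allow no wider range of tolerances, and find the range allowed by a given number of moments. Section 5 states what is left open. Proofs are in the appendix.

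\section{Misspecified ABC at an Arbitrary Tolerance}

The parameter set $\Theta\subset\R^k$ is closed, and the prior $\Pi$ has density $\pi$. The summaries take values in a separable Hilbert space $\HH$, which in FRR is $\R^m$. Under $P_\theta$, $\eta(\z)\to b(\theta)$ in probability, and $\y$ has law $P_0$. The ABC likelihood, acceptance rate and posterior are
\[
L_n(\theta,s,\eps)=P_\theta[\|\eta(\z)-s\|\le\eps],\qquad
\alpha_n(\eps)=\int L_n(\theta,\eta(\y),\eps)\,d\Pi,\qquad
\Pi_\eps(d\theta)=\frac{L_n(\theta,\eta(\y),\eps)}{\alpha_n(\eps)}\Pi(d\theta).
\]
Tolerances are positive and may depend on the data, in which case their limits are in probability. We write $d(\theta,s)=\|b(\theta)-s\|$ and $u(\theta,s)=(b(\theta)-s)/d(\theta,s)$. Also, $x^\pm=\max(\pm x,0)$, $\Phi$ is the standard normal distribution function, and smooth means $C^\infty$. Two sequences of laws \emph{merge} if their total variation distance tends to zero in $P_0$-probability. The following conditions hold throughout.

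\medskip
\noindent\textbf{[A0]} $\eta(\y)\to b_0$ in $P_0$-probability.

\medskip
\noindent\textbf{[A1]} $\eps^*=\inf_\theta d(\theta,b_0)>0$ is attained at an interior point $\theta^*$, and $\inf_{\|\theta-\theta^*\|\ge\delta}d(\theta,b_0)>\eps^*$ for all $\delta>0$. The map $b$ is $C^2$ near $\theta^*$, and $H=\nabla_\theta^2d(\theta^*,b_0)$ is positive definite. The density $\pi$ is continuous and positive at $\theta^*$.

\medskip
We denote by $\hat\theta_n$ and $\hat\eps_n$ the minimiser and the minimum of $d(\cdot,\eta(\y))$. The signed gap between this minimum and the tolerance is $\Delta_n=\hat\eps_n-\eps_n$.

\subsection{On the Pseudo-True Value at a Given Tolerance}

When $\eps<\eps^*$, a draw is accepted only if the simulator makes a large deviation. The posterior then favours the parameters for which this deviation is least unlikely. We quantify this under either of two conditions. In both, $\pi$ is assumed continuous and positive on $\operatorname{int}\Theta$.

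\medskip
\noindent\textbf{[S]} (\emph{Saddlepoint density.}) $\HH=\R^m$, and $\eta(\z)$ has a density $p_n(\theta,x)$. There is a function $I:\Theta\times\R^m\to[0,\infty]$, vanishing exactly when $x=b(\theta)$, with the following properties.
\begin{itemize}
\item[(i)] The sets $\{I\le c,\ \|x\|\le c\}$ are compact, and $\limsup n^{-1}\log\sup_Fp_n\le-\inf_FI$ for every closed set $F\subset\Theta\times\R^m$ that is bounded in $x$.
\item[(ii)] $I$ is smooth on an open set $O\subset\operatorname{int}\Theta\times\R^m$ containing $(\theta^*,b(\theta^*))$, and $\nabla_x^2I$ is positive definite at this point. The prefactor $a_n=p_ne^{nI}$ satisfies $\log a_n(\theta,x)=o(n)$ and $a_n(\theta_n,x_n)/a_n(\theta,x)\to1$ whenever $(\theta_n,x_n)\to(\theta,x)\in O$.
\end{itemize}
In this case we put $\Sigma(\theta)=\{\nabla_x^2I(\theta,b(\theta))\}^{-1}$ and
\[
J(\theta,s,\eps)=\inf\{I(\theta,x):\|x-s\|\le\eps\}.
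\]

\noindent\textbf{[M]} (\emph{Sample mean.}) $\Theta$ is compact and $\eta(\z)=n^{-1}\sum_i\phi(z_i)$, with $z_i$ iid. The law of $\phi(z_1)$ is weakly continuous in $\theta$. For some $c_0\in(0,\infty]$, $\sup_\theta E_\theta e^{c\|\phi(z_1)\|}<\infty$ for all $c<c_0$, and $K(\theta,\lambda)=\log E_\theta e^{\ip\lambda{\phi(z_1)}}$ is smooth on $\operatorname{int}\Theta\times\{\|\lambda\|<c_0\}$. The covariance $\Sigma(\theta)$ of $\phi(z_1)$ is nonzero in the direction $u(\theta^*,b_0)$ at $\theta^*$. In this case we put
\[
J(\theta,s,\eps)=\sup_{\|\lambda\|<c_0}\{\ip\lambda s-\eps\|\lambda\|-K(\theta,\lambda)\}.
\]

Condition [S] requires neither independence nor convexity of $I$. Appendix B verifies it for Gaussian summaries, for the normal sample mean and variance used by FRR, and for sample quantiles. Condition [M] requires no density. Taking for $\phi$ the feature map of a kernel, it covers ABC with the maximum mean discrepancy.

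Two quantities govern the behaviour near $\eps^*$. The first is $\sigma^2(\theta,s)=\ip{u(\theta,s)}{\Sigma(\theta)u(\theta,s)}$, the asymptotic variance of the simulated distance; we write $\sigma=\sigma(\theta^*,b_0)$. The second is the \emph{drift}
\[
g=H^{-1}\nabla_\theta\log\sigma(\theta^*,b_0).
\]

For $\eps\le\eps^*$, let $\Theta_\eps$ be the set of minimisers of $J(\cdot,b_0,\eps)$. We write $\theta_\eps$ for its element when it is a singleton, and set $\theta_\eps=\theta^*$ for $\eps\ge\eps^*$. The sample version $\hat\theta_n(\eps)$ is a minimiser of $J(\cdot,\eta(\y),\eps)$ if $\eps<\hat\eps_n$, and is $\hat\theta_n$ otherwise.

At levels far below $\eps^*$ we need an analogue of [A1]. Call $\theta\in\operatorname{int}\Theta$ \emph{admissible at level} $\eps\in[0,\eps^*)$ in the following cases.
\begin{itemize}
\item Under [S]: the infimum defining $J(\theta,b_0,\eps)$ is attained at a single $x$, with $(\theta,x)\in O$ and $\nabla_xI(\theta,x)\ne0$. If $\eps>0$, the restriction of $I(\theta,\cdot)$ to the sphere $\|x-b_0\|=\eps$ has a positive definite Hessian at $x$.
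\item Under [M]: the supremum defining $J(\theta,b_0,\eps)$ is attained at a $\lambda$ for which $\ip\lambda{\phi(z_1)}$ is non-lattice under $P_\theta$. If $\eps=0$, we also require that $\HH=\R^m$ and that $\Sigma(\theta)$ be invertible, and we only consider tolerances with $n\eps_n\to\infty$.
\end{itemize}
The level $\eps$ is \emph{regular} if $\Theta_\eps$ consists of one admissible point and $\mathcal J_\eps=\nabla^2_\theta J(\theta_\eps,b_0,\eps)$ is positive definite. Neither notion is needed when $\eps_n\to\eps^*$.

\subsection{Posterior Concentration and its Exact Rate}

\begin{theorem}\label{t1}
Assume [A0], [A1], and [S] or [M]. There is $\eps_1\in(0,\eps^*)$ such that $\Theta_\eps$ is a singleton for $\eps\in[\eps_1,\eps^*]$, with
\[
\theta_\eps=\theta^*+(\eps^*-\eps)\{g+o(1)\}\quad\text{as }\eps\uparrow\eps^*,
\]
and such that the following hold.
\begin{itemize}
\item[(i)] Let $\eps_n\to\eps_0\le\eps^*$. Suppose that $\eps_0\ge\eps_1$, or that some point of $\Theta_{\eps_0}$ is admissible. Then $\Pi_{\eps_n}[\operatorname{dist}(\theta,\Theta_{\eps_0})\ge\delta]=o_{P_0}(1)$ for all $\delta>0$.
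\item[(ii)] Let $\eta(\y)-b_0=O_{P_0}(n^{-1/2})$ and $D_n=\eps^*-\eps_n\to0$. Put
\[
\rho_n=n^{-1/4}\left(\frac{1+\sqrt nD_n^-}{1+\sqrt nD_n^+}\right)^{1/2}+\|\theta_{\eps_n}-\theta^*\|.
\]
Then, for every $M_n\to\infty$,
\[
\Pi_{\eps_n}\big[\rho_n/M_n\le\|\theta-\theta^*\|\le M_n\rho_n\big]=1-o_{P_0}(1).
\]
In particular, $\rho_n\asymp n^{-1/3}$ when $D_n\asymp n^{-1/3}$.
\item[(iii)] Let $\eta(\y)-b_0=O_{P_0}(n^{-1/2})$ and $g\ne0$. Then, for every $M_n\to\infty$,
\[
\sup_{\eps\ge\eps_1}\Pi_\eps\big[\|\theta-\theta^*\|\le n^{-1/3}/M_n\big]=o_{P_0}(1).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1 of FRR is stated for $d(\theta,b_0)-\eps^*$, and its bound always exceeds $n^{-1/2}$ in order. Part (ii) shows that this quantity has exact order $\rho_n^2$, which can be $n^{-2/3}$. If $\theta_\eps$ does not move with $\eps$, as for the mean and variance example of FRR, the bias term in $\rho_n$ vanishes and rates arbitrarily close to $n^{-1/2}$ are attained for $\theta$.
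\end{remark}

\begin{remark}
Part (iii) is uniform, so it covers every data-driven choice of the tolerance. It also covers acceptance with a probability that is a nonincreasing, left-continuous function of the distance. Such a kernel amounts to drawing the tolerance at random, and its posterior is a mixture of the $\Pi_\eps$. Tolerances below $\eps_1$ contribute at most $\alpha_n(\eps_1)$ to the acceptance rate, and this is exponentially small by Lemma \ref{l1}(a). Hence, when $g\neq0$, no such kernel with acceptance rate $e^{-o(n)}$ beats $n^{-1/3}$.
\end{remark}

\subsection{Shape of the Posterior}

For $\vartheta\in\R^k$, let $Q_n(\vartheta)$ be the law on $\R^k$ with density proportional to
\begin{equation}\label{Q}
\theta\mapsto\Phi\Big(-\frac{\sqrt n}{\sigma}\Big\{\Delta_n+\tfrac12(\theta-\vartheta)^\top H(\theta-\vartheta)\Big\}\Big).
\end{equation}

\begin{theorem}\label{t2}
Assume [A0], [A1], and [S] or [M].
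\begin{itemize}
\item[(i)] If $\eps_n\to\eps^*$, at any speed and from either side, then $\Pi_{\eps_n}$ merges with $Q_n(\hat\theta_n(\eps_n))$, and $\hat\theta_n(\eps_n)=\hat\theta_n+\Delta_n^+\{g+o_{P_0}(1)\}$. If moreover $\sqrt n\Delta_n\to+\infty$, then $\Pi_{\eps_n}$ merges with
\[
\N\Big(\hat\theta_n(\eps_n),\ \frac{\sigma^2}{n\Delta_n}H^{-1}\Big).
\]
\item[(ii)] If $\eps_n\to\eps_0\in[0,\eps^*)$ and $\eps_0$ is regular, then $\Pi_{\eps_n}$ merges with $\N(\hat\theta_n(\eps_n),(n\mathcal J_{\eps_0})^{-1})$.
\end{itemize}
Under [S], every level in $[\eps_1,\eps^*)$ is regular. Under [M], such a level is regular whenever the non-lattice condition holds.
\end{theorem}

\begin{remark}
Part (i) contains both limits in Theorem 2 of FRR. If $\sqrt n\Delta_n$ is bounded, \eqref{Q} is their non-Gaussian law on the scale $n^{-1/4}$. If $\sqrt n\Delta_n\to-\infty$, it merges with the uniform law on $\{\frac12(\theta-\hat\theta_n)^\top H(\theta-\hat\theta_n)\le|\Delta_n|\}$. The radius $|\Delta_n|^{1/2}$ agrees with their proof, although their statement omits the square root. For $\eps_0>\eps^*$ there is no concentration, since $L_n\to1$ wherever $d(\theta,b_0)<\eps_0$.
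\end{remark}

\begin{remark}\label{lattice}
The non-lattice condition cannot be dropped from (ii). Appendix B gives a model with a Bernoulli summary in which the posterior concentrates at rate $n^{-1/2}$ and has a non-Gaussian limit. Part (i) holds for lattice summaries too.
\end{remark}

\noindent\textbf{Example 1 (Continued):} Here $d(\theta)=\{2(1+\theta^2)\}^{1/2}$ and $J=r^2/2$, with $r=(d-\eps)/(1+\theta)$. The numerator $(1+\theta)d'-(d-\eps)$ of $r'$ has derivative $(1+\theta)d''>0$, so $r$ has a unique, nondegenerate minimum. Solving $r'=0$ gives \eqref{ex}. Every level in $[0,\sqrt2)$ is therefore regular, with
\[
\mathcal J_\eps=rr''=\frac{2\theta_\eps}{(1+\theta_\eps)(1+\theta_\eps^2)^2}.
\]
At $\eps^*$ we have $\sigma=1$, $H=\sqrt2$ and $g=1/\sqrt2$.\hfill$\square$

\section{Consequences for the Choice of Tolerance}

\subsection{Acceptance Rates}

In practice $\eps^*$ is unknown, and the tolerance is set through the acceptance rate $\alpha_n=\alpha_n(\eps_n)$.

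\begin{corollary}\label{c1}
Under the assumptions of Theorem \ref{t2}, $\eps_n\to\eps^*$ if and only if $\alpha_n\to0$ and $n^{-1}\log\alpha_n\to0$. In that case, $\sqrt n\Delta_n$ tends to $-\infty$, stays bounded, or tends to $+\infty$, according as $n^{k/4}\alpha_n$ tends to $\infty$, is of order one, or tends to $0$. In the last regime, let $\ell_n=\log(n^{-k/4}/\alpha_n)$. Then $\Delta_n\sim\sigma(2\ell_n/n)^{1/2}$, and $\Pi_{\eps_n}$ merges with
\[
\N\big(\hat\theta_n(\eps_n),\ \sigma(2n\ell_n)^{-1/2}H^{-1}\big).
\]
\end{corollary}

So every vanishing acceptance rate that is not exponentially small yields concentration on $\theta^*$. The choice $\alpha_n\asymp n^{-k/2}$, used in Section 4.2 of FRR, yields a Gaussian posterior with covariance $\sigma(\frac k2n\log n)^{-1/2}H^{-1}$. The rate $n^{-1/3}$ is attained when $\log(1/\alpha_n)\asymp n^{1/3}$.

\subsection{Coverage}

\begin{corollary}\label{c2}
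Under the assumptions of Theorem \ref{t2}, let $\eta(\y)-b_0=O_{P_0}(n^{-1/2})$, and let $v\in\R^k$ satisfy $v^\top g\ne0$. Suppose that $D_n=\eps^*-\eps_n\to0$ and $n(D_n^+)^3\to c\in[0,\infty]$. Fix $\gamma\in(0,1)$ and put
\[
c^*=\{\Phi^{-1}(1-\gamma/2)\}^2\,\frac{\sigma^2\,v^\top H^{-1}v}{(v^\top g)^2}.
\]
The probability that the equal-tailed $(1-\gamma)$ credible interval for $v^\top\theta$ contains $v^\top\theta^*$ tends to $1$ if $c<c^*$, and to $0$ if $c>c^*$.
\end{corollary}

In particular, the coverage tends to one throughout the range studied by FRR, and for all vanishing acceptance rates that are at least an inverse power of $n$. In Example 1 with $\gamma=0.05$, the threshold is $c^*=1.96^2\sqrt2\approx5.4$.

\section{Summaries with Polynomial Tails}

We now drop [S] and [M]. The next condition collects the tail bound and the central limit theorem used in the proof of Theorem 2 of FRR.

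\medskip
\noindent\textbf{[A2]} There are $v_n\to\infty$ and $\kappa,\delta_0,\sigma>0$ such that $P_\theta[\|\eta(\z)-b(\theta)\|>\delta]\le c(\theta)(v_n\delta)^{-\kappa}$ for $\delta\le\delta_0$, where $c(\cdot)$ is $\Pi$-integrable and bounded near $\theta^*$. For every $\theta_n\to\theta^*$, the law of $v_n\ip{\eta(\z)-b(\theta_n)}{u(\theta^*,b_0)}$ under $P_{\theta_n}$ converges to $\N(0,\sigma^2)$.

\medskip
FRR require $\kappa\ge k$, together with injectivity and rank conditions on $b$ and a rate for $\eta(\y)$.

\begin{theorem}\label{t3}
Assume [A0]--[A2], and replace $\sqrt n$ by $v_n$ in \eqref{Q}.
\begin{itemize}
\item[(i)] If $\kappa>k/2$, $\eps_n\to\eps^*$ and $v_n\Delta_n^+=O_{P_0}(1)$, then $\Pi_{\eps_n}$ merges with $Q_n(\hat\theta_n)$.
\item[(ii)] Neither the bound on $\kappa$ nor that on $\Delta_n$ can be relaxed. Suppose that $\kappa\le k/2$ and $\eps_n=\eps^*$, or that $\kappa$ is arbitrary and $\eps_n$ is deterministic with $v_n(\eps^*-\eps_n)\to\infty$. Then there is a model satisfying [A0]--[A2] in which $\Pi_{\eps_n}\ge c\,\Pi$ for a fixed $c>0$.
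\end{itemize}
\end{theorem}

Some further structure is therefore necessary for Theorem \ref{t2}. For averages, finitely many moments give access to part of the new range.

\begin{theorem}\label{t4}
Assume [A0] and [A1]. Let $\eta(\z)=n^{-1}\sum_i\phi(z_i)$, with $z_i$ iid and $\sup_\theta E_\theta\|\phi(z_1)-b(\theta)\|^p<\infty$ for some $p>2$. Suppose that the covariance $\Sigma(\theta)$ of $\phi(z_1)$ is $C^2$ near $\theta^*$, and that $\sigma>0$. Put
\[
a^*(p)=\min\{p-1,\ p/2-1+k/4\}.
\]
\begin{itemize}
\item[(i)] If $a<a^*(p)$ and $n^{-a}\le\alpha_n\to0$, then $\eps_n\to\eps^*$ and $\Pi_{\eps_n}$ merges with $Q_n(\hat\theta_n)$. The three regimes are determined by $n^{k/4}\alpha_n$ as in Corollary \ref{c1}.
\item[(ii)] For every $a>a^*(p)$, there are such a model and a tolerance with $n^{-a}\le\alpha_n\to0$ for which the total variation distance between $\Pi_{\eps_n}$ and $Q_n(\hat\theta_n)$ tends to one.
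\end{itemize}
\end{theorem}

For instance, the acceptance rate $n^{-k/2}$ gives a Gaussian posterior as soon as $p>2+k/2$.

\section{Discussion}

Under misspecification the tolerance selects the target of ABC as well as its precision. Just below $\eps^*$, the target moves towards parameters whose simulated distance is more variable, while the spread shrinks. This trade-off produces both the rate $n^{-1/3}$ and the collapse of coverage.

Some cases remain open. At a level $\eps_0<\eps^*$ that is not regular, we obtain at most concentration on $\Theta_{\eps_0}$, and no limiting shape. Vanishing tolerances are treated only for finite-dimensional summaries, and only for $n\eps_n\to\infty$ when [S] is not assumed. Theorem \ref{t4} leaves out the boundary case $a=a^*(p)$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Andriani, C. and Baldi, P. (1997). Sharp estimates of deviations of the sample mean in many dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 371--385.

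Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1015--1027.

Bernton, E., Jacob, P. E., Gerber, M. and Robert, C. P. (2019). Approximate Bayesian computation with the Wasserstein distance. \emph{J. R. Stat. Soc. B} 81, 235--269.

Breiman, L. (1968). \emph{Probability}. Addison-Wesley.

Daniels, H. E. (1954). Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25, 631--650.

Dewaskar, M., Tosh, C., Knoblauch, J. and Dunson, D. B. (2023). Robustifying likelihoods by optimistically re-weighting data. arXiv:2303.10525.

Einmahl, U. and Kuelbs, J. (1996). Dominating points and large deviations for random vectors. \emph{Probab. Theory Related Fields} 105, 529--543.

Einmahl, U. and Kuelbs, J. (2004). Moderate deviation probabilities for open convex sets: nonlogarithmic behavior. \emph{Ann. Probab.} 32, 1316--1355.

Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360, 6677--6693. Numbering as in arXiv:math/0608687.

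Frazier, D. T. (2020). Robust and efficient approximate Bayesian computation: a minimum distance approach. arXiv:2006.14126.

Frazier, D. T., Drovandi, C. and Nott, D. J. (2021). Synthetic likelihood in misspecified models. arXiv:2104.03436.

Frazier, D. T., Martin, G. M., Robert, C. P. and Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. \emph{Biometrika} 105, 593--607.

Frazier, D. T., Robert, C. P. and Rousseau, J. (2020). Model misspecification in ABC: consequences and diagnostics. \emph{J. R. Stat. Soc. B} 82, 421--444. arXiv:1708.01974.

Legramanti, S., Durante, D. and Alquier, P. (2025). Concentration of discrepancy-based approximate Bayesian computation via Rademacher complexity. \emph{Ann. Statist.} 53. arXiv:2206.06991.

Li, W. and Fearnhead, P. (2018). On the asymptotic efficiency of approximate Bayesian computation estimators. \emph{Biometrika} 105, 285--299.

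Marin, J.-M., Pillai, N. S., Robert, C. P. and Rousseau, J. (2014). Relevant statistics for Bayesian model choice. \emph{J. R. Stat. Soc. B} 76, 833--859.

Miller, J. W. and Dunson, D. B. (2019). Robust Bayesian inference via coarsening. \emph{J. Amer. Statist. Assoc.} 114, 1113--1125.

Nagaev, S. V. (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7, 745--789.

Ney, P. (1983). Dominating points and the asymptotics of large deviations for random walk on $\R^d$. \emph{Ann. Probab.} 11, 158--167.

Ridgway, J. (2017). Probably approximate Bayesian computation: nonasymptotic convergence of ABC under misspecification. arXiv:1707.05987.
\par}

\appendix
\section{Proofs of Main Results}

The posterior depends on the data only through $(\eta(\y),\eps_n)$. By passing to almost surely convergent subsequences, it suffices to treat deterministic sequences $(s_n,\eps_n)$ with $s_n\to b_0$. Where a rate is assumed for $\eta(\y)$, we may take $s_n-b_0=O(n^{-1/2})$. We extract further subsequences freely. The constants $c,C>0$ may change from line to line, and $U$ is a small closed ball centred at $\theta^*$.

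By [A1] and the implicit function theorem, for $s$ near $b_0$ the function $d(\cdot,s)$ has a unique minimiser $\hat\theta(s)$, which is $C^1$ in $s$. Its minimum $\hat\eps(s)$ satisfies $|\hat\eps(s)-\eps^*|\le\|s-b_0\|$, and
\begin{equation}\label{sep}
d(\theta,s)-\hat\eps(s)\ge c\min\{\|\theta-\hat\theta(s)\|^2,1\}\qquad(\theta\in\Theta).
\end{equation}

The tools in Lemma \ref{l1} are classical: saddlepoint expansions (Daniels, 1954), tilting at a dominating point (Bahadur and Ranga Rao, 1960; Ney, 1983), and the Fourier proof of the local limit theorem (Breiman, 1968, Chapter 10). For a fixed law, sharp estimates for balls and other convex sets are given by Andriani and Baldi (1997) and Einmahl and Kuelbs (1996, 2004). We need estimates along varying laws and balls, through the transition at $\eps^*$ and down to radius zero, so we prove them.

\subsection*{The ABC likelihood}

Put $V_n=\eps_n^m$ under [S], and $V_n=1$ under [M].

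\begin{lemma}\label{l1}
Assume [A1], and [S] or [M].
\begin{itemize}
\item[(a)] $J$ is lower semicontinuous, and $J=0$ exactly when $d(\theta,s)\le\eps$. Its sublevel sets in $\theta$ stay in a compact set when $(s,\eps)$ is bounded. If $(s_n,\eps_n)\to(b_0,\eps_0)$ and $F\subset\Theta$ is closed, then
\[
\limsup n^{-1}\log\sup_{\theta\in F}\{L_n(\theta,s_n,\eps_n)/V_n\}\le-\inf_FJ(\cdot,b_0,\eps_0).
\]
\item[(b)] Near $(\theta^*,b_0,\eps^*)$ we have $J=(r^+)^2/2$, where $w>0$ is smooth and
\begin{equation}\label{r}
r=\{d(\theta,s)-\eps\}\,w(\theta,s,\eps),\qquad w(\theta,s,d(\theta,s))=1/\sigma(\theta,s).
\end{equation}
Along every sequence $(\theta_n,s_n,\eps_n)\to(\theta^*,b_0,\eps^*)$, we have $L_n/\Phi(-\sqrt n\,r)\to1$.
\item[(c)] Let $\theta_0$ be admissible at level $\eps_0$. Then $J$ is smooth near $(\theta_0,b_0,\eps_0)$. Given $(s_n,\eps_n)\to(b_0,\eps_0)$, there are constants $c_n=V_ne^{o(n)}$ such that, for every $\theta_n\to\theta_0$,
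\[
L_n(\theta_n,s_n,\eps_n)\sim c_n\exp\{-nJ(\theta_n,s_n,\eps_n)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof under {[S]}]
(a) The properties of $J$ follow from the compactness in [S](i). For the bound, apply [S](i) to $F\times\{\|x-b_0\|\le\eps_0+\delta\}$, multiply by the volume of the ball of radius $\eps_n$, and let $\delta\downarrow0$.

(b) Write $x=s+\varrho\omega$ with $\|\omega\|=1$. Restrict to $|\varrho-\eps^*|\le\delta^2$ and to the cap $\|\omega-u(\theta^*,b_0)\|\le\delta$, with $\delta$ small and fixed. For $(\theta,s,\eps)$ near $(\theta^*,b_0,\eps^*)$, [S](i) gives $I\ge c$ and $p_n\le e^{-cn}$ on the rest of the ball $\|x-s\|\le\eps$.

At $(\theta^*,b(\theta^*))$ we have $\nabla_xI=0$ and $\nabla_x^2I>0$. By the implicit function theorem, $\omega\mapsto I(\theta,s+\varrho\omega)$ has a unique minimum on the cap, which is interior and nondegenerate, and its value $\Lambda(\theta,s,\varrho)\ge0$ is smooth. This value vanishes at $\varrho=d=d(\theta,s)$. As $\varrho\to d$,
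\[
\Lambda\sim\min\{\tfrac12h^\top\Sigma(\theta)^{-1}h:\ip h{u(\theta,s)}=\varrho-d\}=\frac{(\varrho-d)^2}{2\sigma^2(\theta,s)}.
\]
Taylor's formula gives $\Lambda=r(\theta,s,\varrho)^2/2$, with $r$ as in \eqref{r}. Since $\partial_\varrho r$ is close to $-1/\sigma$, we get $J=\min_{\varrho\le\eps}\Lambda=(r^+)^2/2$.

By [S](ii), the oscillation of $\log a_n$ over our region is arbitrarily small when $\delta$ is small and $n$ is large. Laplace's method in $\omega$, uniformly in $\varrho$, then gives
\[
L_n=(1+\gamma_n)\,c_n\int_{\eps^*-\delta^2}^{\eps_n}\sqrt{\frac n{2\pi}}\,e^{-nr^2/2}(-\partial_\varrho r)\,d\varrho+O(e^{-cn}).
\]
Here $c_n=Cn^{-m/2}a_n(\theta^*,b(\theta^*))=e^{o(n)}$ depends neither on $\delta$ nor on the sequence, and $\limsup_n|\gamma_n|\to0$ as $\delta\to0$. The integral equals $\Phi(-\sqrt n\,r)+O(e^{-cn})$, where $r=r(\theta_n,s_n,\eps_n)\to0$. Hence $L_n\sim c_n\Phi(-\sqrt n\,r)$. Now take $\theta_n=\theta^*$, $s_n=b_0$, and $\eps_n\downarrow\eps^*$ so slowly that $L_n\to1$ and $\sqrt n\,r\to-\infty$. This shows that $c_n\to1$.

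(c) Let $x_0$ be the minimiser in the definition of admissibility, and write $x=s+\eps\omega$ with $\|\omega\|\le1$.

If $\eps_0>0$, let $\Omega$ be a small closed neighbourhood of $(x_0-b_0)/\eps_0$ in the unit ball, and put $\Psi=I(\theta,s+\eps\omega)$ and $T_n=n$. By [S](i) and the uniqueness of $x_0$, the rest of the ball does not affect $J$, and its contribution to $L_n$ is exponentially smaller than $e^{-nJ}$.

If $\eps_0=0$, let $\Omega$ be the unit ball, and put $T_n=n\eps_n$ and
\[
\Psi=\frac{I(\theta,s+\eps\omega)-I(\theta,s)}\eps=\int_0^1\ip{\nabla_xI(\theta,s+v\eps\omega)}\omega\,dv.
\]

In both cases $\Psi$ is smooth in all its arguments. Its value $\Psi_0$ at $(\theta_0,b_0,\eps_0)$ has a unique minimum over $\Omega$, on the unit sphere, with a nonzero gradient and a positive definite Hessian along the sphere. These properties persist nearby, so $\min_\Omega\Psi$ and $J$ are smooth. Moreover,
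\[
\int_\Omega e^{-T_n(\Psi-\min\Psi)}d\omega\sim\int_\Omega e^{-T_n(\Psi_0-\min\Psi_0)}d\omega .
\]
For bounded $T_n$ this follows from uniform convergence. For $T_n\to\infty$, rescale around the minimiser by $T_n^{-1}$ radially and by $T_n^{-1/2}$ tangentially. The integrands are dominated by $\exp\{-c(|\text{radial}|+\|\text{tangential}\|^2)\}$, so both sides are equivalent to $CT_n^{-(m+1)/2}$, with the same $C$, which does not depend on $\Omega$. Take for $c_n$ the right-hand side multiplied by $\eps_n^ma_n(\theta_0,x_0)$. The claim follows from [S](ii), on shrinking $\Omega$ when $\eps_0>0$.
\end{proof}

\begin{proof}[Proof under {[M]}]
(a) Acceptance implies $\ip\lambda{\eta(\z)}\ge\ip\lambda s-\eps\|\lambda\|$, so $L_n\le e^{-nJ}$ by Chernoff's bound. The function $J$ is a supremum of continuous functions, and $\Theta$ is compact. If $d\le\eps$, then $J=0$ because $K(\theta,\lambda)\ge\ip\lambda{b(\theta)}$. If $d>\eps$, a small negative multiple $\lambda$ of $u(\theta,s)$ shows that $J>0$. This proves (a).

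\emph{Tilting.} Suppose that $\lambda=-\beta u$, with $\beta\ge0$ and $\|u\|=1$, satisfies
\begin{equation}\label{foc}
x:=\nabla_\lambda K(\theta,\lambda)=s+\eps u.
\end{equation}
By concavity, $\lambda$ attains the supremum in $J$, and $J=\ip\lambda x-K(\theta,\lambda)$. Let $\tilde P$ be the law under which each $z_i$ is tilted by $e^{\ip\lambda\phi-K}$. Put $T=\sum_i\{\phi(z_i)-x\}$ and $W=-\ip uT$, which are centred under $\tilde P$. Acceptance means $\|\eps u+T/n\|\le\eps$, so
\begin{equation}\label{tilt}
L_n=e^{-nJ}\,\tilde E\big[e^{-\beta W};\ W\ge\|T\|^2/(2n\eps)\big].
\end{equation}
Along the sequences considered below, the tilted laws of $\phi(z_1)$ converge weakly and have uniformly bounded exponential moments. The variance $\tilde\sigma^2$ of $\ip u{\phi(z_1)}$ has a positive limit.

Split $T=T^{(1)}+T^{(2)}$ into two independent halves. By the Berry--Esseen theorem, each $\ip u{T^{(j)}}$ falls in a given interval of length $l$ with probability at most $C(1+l)/\sqrt n$. We call this the \emph{anti-concentration bound}.

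(b) Consider the equation $u=\{\nabla_\lambda K(\theta,-\beta u)-s\}/\|\nabla_\lambda K(\theta,-\beta u)-s\|$. At $\beta=0$ its right side does not depend on $u$, so it has a smooth solution for $(\theta,s,\beta)$ near $(\theta^*,b_0,0)$. The norm in the denominator equals $d(\theta,s)$ at $\beta=0$, with $\beta$-derivative $-\sigma^2(\theta,s)$. Setting this norm equal to $\eps$ solves \eqref{foc}, with $\beta=(d-\eps)w_1$, where $w_1$ is smooth and equals $\sigma^{-2}(\theta,s)$ when $d=\eps$. Also,
\[
\ip\lambda x-K(\theta,\lambda)=\tfrac12\beta^2w_2^2,\qquad w_2^2=2\int_0^1v\,\ip u{\nabla_\lambda^2K(\theta,v\lambda)u}\,dv.
\]
So \eqref{r} holds with $w=w_1w_2$, and $J=(r^+)^2/2$.

If $d\le\eps_n$, the central limit theorem and the delta method give $L_n=\Phi(-\sqrt n\,r)+o(1)$. This suffices, because $\Phi(-\sqrt n\,r)\ge1/2$.

If $d>\eps_n$, we use \eqref{tilt} with $\beta\to0$. Since $\|T\|^2\le4\max_j\|T^{(j)}\|^2$, conditioning on one half and applying the anti-concentration bound to the other gives
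\[
\tilde P\Big[0\le W\le\frac{\|T\|^2}{2n\eps_n}\Big]\le\frac C{\sqrt n}\sum_{j=1}^2\Big(1+\frac{\tilde E\|T^{(j)}\|^2}n\Big)=O(n^{-1/2}).
\]
Let $R(y)=e^{y^2/2}\Phi(-y)$, so that $R(y)\sim(2\pi)^{-1/2}/y$ as $y\to\infty$. The function $y\mapsto e^{-\beta y}1_{y\ge0}$ has total variation at most $2$. By the Berry--Esseen theorem, the expectation in \eqref{tilt} is therefore $R(\sqrt n\beta\tilde\sigma)+O(n^{-1/2})$. The error is negligible because $\beta\to0$. Finally, $\beta\tilde\sigma\sim r$, so $L_n\sim e^{-nr^2/2}R(\sqrt n\,r)=\Phi(-\sqrt n\,r)$.

(c) The maximiser $\lambda_0=-\beta_0u_0$ is nonzero and solves $\nabla_\lambda K+\eps\lambda/\|\lambda\|=s$ at $(\theta_0,b_0,\eps_0)$. The $\lambda$-derivative of the left side is $\tilde\Sigma+(\eps_0/\beta_0)(\mathrm{Id}-u_0\otimes u_0)$, where $\tilde\Sigma$ is the tilted covariance. This operator is coercive. Indeed, if $\eps_0>0$, then $\tilde\Sigma\ge0$ and $\tilde\sigma_0^2=\ip{u_0}{\tilde\Sigma u_0}>0$; if $\eps_0=0$, then $\tilde\Sigma$ is invertible. So \eqref{foc} has a smooth solution nearby, and $J$ is smooth. It remains to evaluate the expectation in \eqref{tilt}.

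Let
\[
h(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+\pi/2)}{(y+\pi/2)^2}.
\]
Then $(2+|y|)^{-2}\le h(y)\le C(1+y^2)^{-1}$, and $h(y)=\int\hat h(v)e^{ivy}dv$ for a continuous $\hat h$ with compact support. Let $\chi_n$ be the characteristic function of $\phi(z_1)-x$ under $\tilde P$.

\emph{Case $\eps_0>0$.} Let $\mu_n$ be $\sqrt n$ times the law of $(W,T/\sqrt n)$, and let $h\mu_n$ be this measure weighted by $h$ in the first coordinate. Its Fourier transform at $(v_0,\xi)$ is
\[
\sqrt n\int\hat h(v-v_0)\,\chi_n(\xi/\sqrt n-vu)^n\,dv .
\]
By the non-lattice condition, the region $|v|\ge\delta$ contributes an exponentially small amount. On $|v|<\delta$, substitute $v=v'/\sqrt n$. For small $\delta$ the integrand is dominated by $Ce^{-cv'^2}$, so the limit is
\[
\hat h(-v_0)\int\exp\{-\tfrac12\ip{\xi-v'u_0}{\tilde\Sigma(\xi-v'u_0)}\}\,dv'.
\]
This is the Fourier transform of $h\mu$, where $\mu=(2\pi\tilde\sigma_0^2)^{-1/2}\,\mathrm{Leb}\otimes\Gamma$, and $\Gamma$ is $\N(0,\tilde\Sigma)$ conditioned on $\ip{u_0}\cdot=0$.

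The measures $h\mu_n$ are tight. To see this, note that the $T^{(j)}/\sqrt n$ are tight, because the second moment of $\phi(z_1)-x$ outside a suitable finite-dimensional subspace is uniformly small. For a compact set $A$, the anti-concentration bound gives, for every integer $l$,
\[
\mu_n\big([l,l+1]\times(A+A)^c\big)\le C\sum_{j=1}^2\tilde P[T^{(j)}/\sqrt n\notin A],\qquad\mu_n([l,l+1]\times\HH)\le C,
\]
and $\sum_l\sup_{[l,l+1]}h<\infty$. Hence $h\mu_n\to h\mu$ weakly.

The functions $(y,\xi)\mapsto e^{-\beta y}1\{y\ge\|\xi\|^2/(2\eps_n)\}/h(y)$ are uniformly bounded, and converge continuously outside a $\mu$-null set. So $\sqrt n$ times the expectation in \eqref{tilt} tends to
\[
\iint e^{-\beta_0y}1\{y\ge\|\xi\|^2/(2\eps_0)\}\,d\mu>0,
\]
which does not depend on the sequence $\theta_n$.

\emph{Case $\eps_0=0$.} Let $Y\in\R^{m-1}$ be the component of $T/\sqrt{n\eps_n}$ orthogonal to $u$, in an orthonormal basis depending continuously on $u$. Acceptance reads $W\ge\|Y\|^2/2+W^2/(2n\eps_n)$. Let $\mu_n$ be $n^{1/2}\eps_n^{-(m-1)/2}$ times the law of $(W,Y)$, and let $\bar h$ be the product of $h$ over the $m$ coordinates.

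The Fourier transform of $\bar h\mu_n$ is now an integral of $\chi_n(\xi/\sqrt{n\eps_n}-vu)^n$ over a compact set of $(v,\xi)$, with $\xi\perp u$. Since $n\eps_n\to\infty$, the region $|v|\ge\delta$ is again negligible. On the rest, substitute $(v,\xi)=(v'/\sqrt n,\sqrt{\eps_n}\,\xi')$. The Jacobian cancels the normalisation, and the integrand is dominated by $Ce^{-c(v'^2+\|\xi'\|^2)}$. By L\'evy's theorem, $\bar h\mu_n$ converges weakly to $(2\pi)^{-m/2}(\det\tilde\Sigma)^{-1/2}\,\bar h\,\mathrm{Leb}$. The integrand in \eqref{tilt}, divided by $\bar h$, is uniformly bounded and converges continuously almost everywhere. So the claim holds with $c_n=Cn^{-1/2}\eps_n^{(m-1)/2}=e^{o(n)}$.
\end{proof}

\subsection*{A Laplace approximation through the transition}

Put $\psi(t)=(1+t^-)/(1+t^+)$ and $q(x)=x^\top Hx/(2\sigma)$, and define
\[
t_n=\sqrt n\Delta_n/\sigma,\qquad\tau_n^2=n^{-1/2}\psi(t_n),
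\]
\[
f_t(x)=\frac{\Phi(-t-\psi(t)q(x))}{\Phi(-t)}\ \ (t\in\R),\qquad f_{+\infty}=e^{-q},\qquad f_{-\infty}=1_{\{q<1\}}.
\]

\begin{lemma}\label{l2}
Assume [A1], and let $r$ satisfy \eqref{r} with $w>0$ of class $C^2$.
\begin{itemize}
\item[(a)] For $(s,\eps)$ near $(b_0,\eps^*)$, $r(\cdot,s,\eps)$ is uniformly convex on $U$, and its minimiser $\vartheta(s,\eps)$ is $C^1$. As $(s,\eps)\to(b_0,\eps^*)$,
\[
\vartheta(s,\eps)=\hat\theta(s)+\{\hat\eps(s)-\eps\}\{g+o(1)\},\qquad\min_Ur=\{\hat\eps(s)-\eps\}\{1/\sigma+o(1)\}.
\]
\item[(b)] Let $(s_n,\eps_n)\to(b_0,\eps^*)$, $t_n\to t\in[-\infty,\infty]$ and $\vartheta_n=\vartheta(s_n,\eps_n)$. Let $G_n$ be the measure $\Phi(-\sqrt n\,r)1_U\,d\Pi$. Then $G_n(U)\asymp\tau_n^k\Phi(-t_n')$, where $t_n'=t_n\{1+o(1)\}$. Under both $G_n/G_n(U)$ and $Q_n(\vartheta_n)$, the law of $(\theta-\vartheta_n)/\tau_n$ converges in total variation to the law with density proportional to $f_t$.
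\end{itemize}
\end{lemma}

\begin{proof}
(a) At $(\theta^*,b_0,\eps^*)$ we have $\nabla_\theta r=0$, $\nabla_\theta^2r=H/\sigma$, $\partial_\eps r=-1/\sigma$ and $\partial_\eps\nabla_\theta r=-\nabla_\theta w$. Differentiate $w(\theta,b_0,d(\theta,b_0))=1/\sigma(\theta,b_0)$ at $\theta^*$, where $\nabla_\theta d=0$. This gives $\nabla_\theta w=-\sigma^{-1}\nabla_\theta\log\sigma$. The implicit function theorem now yields $\vartheta$, with $\partial_\eps\vartheta(b_0,\eps^*)=-g$. At $\eps=\hat\eps(s)$, the minimum of $r$ is zero and is attained at $\hat\theta(s)$. Both expansions follow from the mean value theorem in $\eps$.

(b) Let $t_n'=\sqrt n\min_Ur$, and note that $\tau_n\to0$. By Taylor's formula,
\[
\sqrt n\,r(\vartheta_n+\tau_nx,s_n,\eps_n)=t_n'+\psi(t_n')q_n(x),
\]
where $q_n\to q$ pointwise and $q_n(x)\ge c\|x\|^2$ when $\vartheta_n+\tau_nx\in U$. Hence $\Phi(-\sqrt n\,r)/\Phi(-t_n')\to f_t(x)$ for almost every $x$. For $t=+\infty$ this uses $\Phi(-y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$.

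For domination, we claim that
\[
\Phi(-y-\psi(y)z)\le3e^{-z/3}\,\Phi(-y)\qquad(y\in\R,\ z\ge0).
\]
If $y\ge0$, this holds because the normal hazard rate on $[y,\infty)$ is at least $\max\{y,\sqrt{2/\pi}\}\ge(1+y)/3$. If $y<0$, it holds because $\Phi(-y)\ge1/2$ and $y+\psi(y)z\ge z$ for $z\ge1$. Dominated convergence and the continuity of $\pi$ at $\theta^*$ give the claims for $G_n$. The same argument, with $t_n'=t_n$ and $q_n=q$, applies to $Q_n(\vartheta_n)$.
\end{proof}

Since translation is continuous in $L^1$, the centre $\vartheta_n$ in part (b) may be moved by $o(\tau_n)$.

\subsection*{Proof of Theorems \ref{t1} and \ref{t2}}

\emph{The path $\theta_\eps$.} By Lemma \ref{l1}(a), $J\ge c$ outside $U$ for $(s,\eps)$ near $(b_0,\eps^*)$. On $U$ we have $J=(r^+)^2/2$. So for $\eps<\hat\eps(s)$, the unique minimiser of $J$ is $\vartheta(s,\eps)$, and the Hessian there is $r\nabla_\theta^2r>0$. Lemma \ref{l2}(a) gives the expansions of $\theta_\eps$ and $\hat\theta_n(\eps_n)$.

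Under [S], the proof of Lemma \ref{l1}(b) shows that $\theta_\eps$ is admissible for $\eps$ just below $\eps^*$; the gradient $\nabla_xI$ is nonzero because $\partial_\varrho\Lambda\ne0$. Under [M], it shows that the supremum in $J$ is attained. This proves the last statement of Theorem \ref{t2}.

By Lemma \ref{l1}(b), for large $n$ we have $L_n\ge\frac12\Phi(-\sqrt n\,r)$ on a fixed neighbourhood of $(\theta^*,b_0,\eps^*)$. Choose $\eps_1$ so that this neighbourhood contains $(\theta_\eps,b_0,\eps)$ in its interior for all $\eps\in[\eps_1,\eps^*]$. If $g\ne0$, also require $\theta_\eps\ne\theta^*$ for $\eps\in[\eps_1,\eps^*)$.

\emph{Theorem \ref{t1}(i).} Let $J_0=\min J(\cdot,b_0,\eps_0)$. By the last paragraph or by Lemma \ref{l1}(c), there is a point of $\Theta_{\eps_0}$ near which $J$ is continuous and $L_n\ge V_ne^{-nJ-o(n)}$ uniformly. Its neighbourhoods have positive prior mass, so $\alpha_n\ge V_ne^{-nJ_0-o(n)}$. On the closed set $\{\operatorname{dist}(\theta,\Theta_{\eps_0})\ge\delta\}$, the infimum of $J(\cdot,b_0,\eps_0)$ exceeds $J_0$. By Lemma \ref{l1}(a), the posterior mass of this set is exponentially small.

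\emph{Theorem \ref{t2}(i).} Both $\Pi_{\eps_n}$ and $G_n/G_n(U)$ concentrate on $\theta^*$. So there are balls shrinking to $\theta^*$ to which both give mass tending to one. On these balls $L_n/\Phi(-\sqrt n\,r)\to1$ uniformly, by Lemma \ref{l1}(b). Hence the two laws merge, and
\begin{equation}\label{acc}
\alpha_n\sim G_n(U)\asymp\tau_n^k\,\Phi(-t_n\{1+o(1)\}).
\end{equation}
By Lemma \ref{l2}(b), $\Pi_{\eps_n}$ merges with $Q_n(\vartheta_n)$. If $\Delta_n>0$, then $\vartheta_n=\hat\theta_n(\eps_n)$. Otherwise the two differ by $O(|\Delta_n|)=o(\tau_n)$. If $t_n\to+\infty$, then $\tau_n^2\sim\sigma/(n\Delta_n)$, and $f_{+\infty}$ is proportional to the $\N(0,\sigma H^{-1})$ density. This gives the Gaussian limit.

\emph{Theorem \ref{t2}(ii).} By Lemma \ref{l1}(a) and the continuity of $J$ near $(\theta_{\eps_0},b_0,\eps_0)$, we have $\hat\theta_n(\eps_n)\to\theta_{\eps_0}$. Write $J_n=J(\cdot,s_n,\eps_n)$. On a small ball around $\theta_{\eps_0}$,
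\[
n\{J_n(\hat\theta_n(\eps_n)+x/\sqrt n)-\min J_n\}
\]
is at least $c\|x\|^2$ and tends to $x^\top\mathcal J_{\eps_0}x/2$. So the law proportional to $e^{-nJ_n}d\Pi$ on that ball merges with the stated Gaussian. It also merges with $\Pi_{\eps_n}$, by the shrinking-ball argument above, using Theorem \ref{t1}(i) and Lemma \ref{l1}(c).

\emph{Theorem \ref{t1}(ii).} We have $\Delta_n=D_n+O(n^{-1/2})$, so $\tau_n$ has the order of the first term in $\rho_n$, and $n^{-1/2}=o(\tau_n)$. Also,
\[
\hat\theta_n(\eps_n)-\theta_{\eps_n}=\vartheta(s_n,\eps_n\wedge\hat\eps_n)-\vartheta(b_0,\eps_n\wedge\eps^*)=O(n^{-1/2}).
\]
Thus, along subsequences, the posterior law of $(\theta-\theta_{\eps_n})/\tau_n$ converges in total variation to a law with a density. This gives the upper bound. If $\|\theta_{\eps_n}-\theta^*\|=O(\tau_n)$, the lower bound holds because balls of radius $o(\tau_n)$ have vanishing mass. If $\|\theta_{\eps_n}-\theta^*\|/\tau_n\to\infty$, then $\|\theta-\theta^*\|/\rho_n\asymp1$ with posterior probability tending to one.

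\emph{Theorem \ref{t1}(iii).} It suffices to treat sequences $\eps_n\to\eps_0\in[\eps_1,\infty]$. If $\eps_0<\eps^*$, the posterior concentrates on $\theta_{\eps_0}\ne\theta^*$. If $\eps_0=\eps^*$, apply (ii), noting that
\[
\rho_n\gtrsim(\sqrt n+nD_n^+)^{-1/2}+D_n^+\gtrsim n^{-1/3}.
\]
If $\eps_0>\eps^*$, then $L_n\to1$ near $\theta^*$, so $\alpha_n\ge c$ and $\Pi_{\eps_n}\le\Pi/c$.\qed

\subsection*{Proof of Corollaries \ref{c1} and \ref{c2}}

If $\eps_n\to\eps_0<\eps^*$, Lemma \ref{l1}(a) gives $\alpha_n\le e^{-cn}$. If $\eps_0>\eps^*$, then $\alpha_n\ge c$. If $\eps_0=\eps^*$, \eqref{acc} gives $\alpha_n\to0$ and $\log\alpha_n=o(n)$, as well as
\[
n^{k/4}\alpha_n\asymp\psi(t_n)^{k/2}\,\Phi(-t_n\{1+o(1)\}).
\]
This identifies the three regimes, and shows that $\ell_n\sim t_n^2/2$ in the last. Substituting in Theorem \ref{t2}(i) proves Corollary \ref{c1}.

For Corollary \ref{c2}, recall that $\hat\theta_n(\eps_n)-\theta^*=D_n^+\{g+o(1)\}+O(n^{-1/2})$. If $c=0$, this is $o(\tau_n)$. As each $f_t$ is symmetric, $\Pi_{\eps_n}[v^\top\theta\le v^\top\theta^*]\to1/2$. If $c>0$, the Gaussian limit applies, and
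\[
\Pi_{\eps_n}[v^\top\theta\le v^\top\theta^*]\to\Phi\Big(-\frac{\sqrt c\;v^\top g}{\sigma(v^\top H^{-1}v)^{1/2}}\Big).
\]
The limit lies in $(\gamma/2,1-\gamma/2)$ if $c<c^*$, and outside the closure of this interval if $c>c^*$.\qed

\subsection*{Proof of Theorem \ref{t3}}

(i) Define $t_n$ and $\tau_n$ with $v_n$ in place of $\sqrt n$. We may assume that $t_n\to t<+\infty$, so that $\tau_n^2\asymp v_n^{-1}+\Delta_n^-$. Let $\theta_n=\hat\theta_n+\tau_nx$. By [A2], $v_n\{\eta(\z)-b(\theta_n)\}$ is bounded in probability, and $v_n\{\|\eta(\z)-s_n\|-d(\theta_n,s_n)\}$ converges in law to $\N(0,\sigma^2)$. A second-order expansion of $d(\cdot,s_n)$ then gives $L_n(\theta_n,s_n,\eps_n)\to\Phi(-t)f_t(x)$ for almost every $x$.

If $\theta_n\in U$ and $\|x\|\ge C$, then \eqref{sep} gives $d(\theta_n,s_n)-\eps_n\ge c\|x\|^2/v_n$. So $L_n\le C\|x\|^{-2\kappa}$, which is integrable at infinity because $2\kappa>k$. The complement of $U$ contributes $O(v_n^{-\kappa})=o(\tau_n^k)$ to $\alpha_n$. By dominated convergence, the posterior law of $(\theta-\hat\theta_n)/\tau_n$ converges in total variation to the law with density proportional to $f_t$. The same holds under $Q_n(\hat\theta_n)$, as in Lemma \ref{l2}(b).

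(ii) Let $\Pi$ be uniform on $\{\|\theta\|\le1/2\}$. In $\R^{k}\times\R$, take $b(\theta)=(\theta,0)$ and $\eta(\y)=b_0=(0,1)$, so that $\eps^*=1$ and $H=I_k$. With probability $v_n^{-\kappa}$, set $\eta(\z)=b_0$. Otherwise set $\eta(\z)=b(\theta)+Z_n/v_n$, where $Z_n$ is standard normal conditioned on $\|Z_n\|\le R_n$, with $R_n\to\infty$. Then [A0]--[A2] hold.

The first component contributes $v_n^{-\kappa}$ to $L_n$ at every $\theta$. If $\eps_n=\eps^*$, the second contributes at most $C\int e^{-cv_n^2\|\theta\|^4}d\theta=O(v_n^{-k/2})$ to $\alpha_n$, and this is $O(v_n^{-\kappa})$ when $\kappa\le k/2$. If $v_n(\eps^*-\eps_n)\to\infty$, take $R_n=v_n(\eps^*-\eps_n)/2$. Then the second component is never accepted, and the posterior equals the prior.\qed

\subsection*{Proof of Theorem \ref{t4}}

(i) Put $X_i=\phi(z_i)-b(\theta)$, $Y_i=-\ip{u(\theta,s_n)}{X_i}$, $\delta(\theta)=d(\theta,s_n)-\eps_n$ and $\zeta_n=n^{-1/2}\log n$. Bars denote averages.

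\emph{Tail bound.} We use the Fuk--Nagaev inequality of Einmahl and Li (2008, Theorem 4). For iid centred $X_i$ in a separable Banach space, $p>2$ and $y>0$, it gives
\[
P\Big[\Big\|\sum_iX_i\Big\|\ge2E\Big\|\sum_iX_i\Big\|+y\Big]\le\exp\Big(-\frac{y^2}{3nE\|X_1\|^2}\Big)+C_p\,\frac{nE\|X_1\|^p}{y^p}.
\]
In a Hilbert space $E\|\sum_iX_i\|\le C\sqrt n$, so
\begin{equation}\label{fn}
P_\theta[\|\bar X\|\ge y]\le Cn^{1-p}y^{-p}\qquad(y\ge\zeta_n,\ \theta\in\Theta).
\end{equation}
Acceptance implies $\|\bar X\|\ge\delta(\theta)$. So $\alpha_n=O(n^{1-p})=o(n^{-a})$ if $\eps_n$ has a limit below $\eps^*$. If the limit is above $\eps^*$, then $\alpha_n\ge c$. Therefore $\eps_n\to\eps^*$.

\emph{Moderate deviations.} We claim that, uniformly in $\theta\in U$ and $x\le C\log n$,
\begin{equation}\label{md}
P_\theta[\sqrt n\,\bar Y\ge x\,\sigma(\theta,s_n)]=\{1+o(1)\}\Phi(-x)+O(n^{1-p/2}\log^{2p}n).
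\end{equation}
For $x\le1$ this is Lyapunov's theorem. For $x>1$, replace $Y_i$ by $Y_i1\{|Y_i|\le\sqrt n/\log^2n\}$, which costs the last term in \eqref{md}, and standardise. For some $\gamma>0$, this changes $x$ into $x'=x+O(n^{-\gamma})$, and the new variables have third absolute moment $O(n^{1/2-\gamma})$.

Tilt the new variables by $x'/\sqrt n$. The tilting factors are uniformly close to one. So the log moment generating function of the normalised sum at $x'$ is $x'^2/2+o(1)$. By the Berry--Esseen theorem, its tilted law is within Kolmogorov distance $O(n^{-\gamma}\log^2n)$ of $\N(x',1)$. With $R$ as in the proof of Lemma \ref{l1}, the probability is thus
\[
e^{-x'^2/2+o(1)}\{R(x')+O(n^{-\gamma}\log^2n)\}\sim\Phi(-x),
\]
because $R(x')\gtrsim1/\log n$. This proves \eqref{md}.

\emph{Conclusion.} With $d=d(\theta,s_n)$, we have $d-\bar Y\le\|\eta(\z)-s_n\|\le d-\bar Y+\|\bar X\|^2/(2d)$. Hence
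\[
P_\theta[\bar Y\ge\delta+C\zeta_n^2]-P_\theta[\|\bar X\|\ge\zeta_n]\le L_n\le P_\theta[\bar Y\ge\delta].
\]
Let $r=\delta(\theta)/\sigma(\theta,s_n)$, which satisfies the conditions of Lemma \ref{l2}. Use \eqref{md} where $\delta\le\zeta_n$, and \eqref{fn} and the Gaussian tail bound elsewhere. Uniformly in $\theta$,
\[
|L_n-\Phi(-\sqrt n\,r)1_U|\le o(1)\,\Phi(-\sqrt n\,r)1_U+Cn^{1-p}(\log n)^{3p}\max\{\delta(\theta),\zeta_n\}^{-p}.
\]
We integrate the last term, which is uniformly $o(1)$. The set $\{d-\hat\eps_n<2\Delta_n^-\}$ has prior mass $O((\Delta_n^-)^{k/2})=O(G_n(U))$, so it contributes $o(G_n(U))$. On its complement, $\delta\ge(d-\hat\eps_n)/2$. By \eqref{sep}, the complement contributes at most
\[
n^{1-p+o(1)}(1+\zeta_n^{k/2-p})=n^{-a^*(p)+o(1)}=o(\alpha_n).
\]
It follows that $\alpha_n\sim G_n(U)$ and that $\Pi_{\eps_n}$ merges with $G_n/G_n(U)$. So \eqref{acc} holds, and $\alpha_n\ge n^{-a}$ forces $\Delta_n\le\zeta_n$. Then $\vartheta_n-\hat\theta_n=O(|\Delta_n|)=o(\tau_n)$, and Lemma \ref{l2}(b) completes the proof.

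(ii) Choose $\nu>p$ with $a^*(\nu)<a$. Take $\Pi$, $b$ and $\eta(\y)$ as in the proof of Theorem \ref{t3}(ii). Let $\phi(z_i)=(\theta,\xi_i)$, where the $\xi_i$ are iid Student with $\nu$ degrees of freedom, and let $\eps_n=1-\zeta_n$. Then
\[
L_n=P\big[|\bar\xi-1|\le(\eps_n^2-\|\theta\|^2)^{1/2}\big].
\]
Theorem 1.9 of Nagaev (1979) gives $P[\bar\xi\ge y]\sim nP[\xi_1\ge ny]$, uniformly in $y\ge\zeta_n$. The left end of our interval for $\bar\xi$ lies in $[\zeta_n,1/2]$ and has order $\zeta_n+\|\theta\|^2$, while the right end exceeds one. So, uniformly in $\theta$,
\[
L_n\asymp n^{1-\nu}(\zeta_n+\|\theta\|^2)^{-\nu}.
\]
Thus $\alpha_n\to0$ and $\alpha_n\gtrsim n^{1-\nu}\max\{1,\zeta_n^{k/2-\nu}\}\gg n^{-a}$. The posterior mass of $\{\|\theta\|\le n^{-1/4}\}$ is $O(\log^{-k/2}n)$. The mass of this set under $Q_n(\hat\theta_n)$ tends to one, since $\hat\theta_n=0$ and $\tau_n\asymp n^{-1/4}\log^{-1/2}n$.\qed

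\section{Additional Examples}

\noindent\textbf{Gaussian summaries.} Let $\eta(\z)\sim\N(b(\theta),\Sigma(\theta)/n)$, with $b$ and $\Sigma>0$ smooth on a compact $\Theta$. Then [S] holds with $I=\frac12\{x-b(\theta)\}^\top\Sigma(\theta)^{-1}\{x-b(\theta)\}$ and $a_n=(n/2\pi)^{m/2}\det\Sigma(\theta)^{-1/2}$.

\medskip
\noindent\textbf{Sample mean and variance.} Let the $z_i$ be iid $\N(\theta,1)$, with $\Theta=\R$. Put $I_2=(x_2-1-\log x_2)/2$ and $I=(x_1-\theta)^2/2+I_2$ for $x_2>0$, and $I=\infty$ otherwise. The density of the sample mean and variance is $p_n=C_nx_2^{-1}e^{I_2}e^{-nI}$, with $C_n\asymp n$. This gives [S](ii). Since $x_2^{-1}\le e^{2I_2+1}$, we have $p_n\le Cne^{-(n-3)I}$, which gives [S](i).

\medskip
\noindent\textbf{Sample quantiles.} Let $\Theta$ be compact. Let the $z_i$ be iid with a distribution function $F_\theta(x)$ that is smooth in $(\theta,x)$ and has a positive density. Take the order statistics of ranks $\lceil n\gamma_j\rceil$, where $0=\gamma_0<\gamma_1<\dots<\gamma_m<\gamma_{m+1}=1$ and $1\le j\le m$. For $x_1<\dots<x_m$, put $x_0=-\infty$, $x_{m+1}=\infty$, $q_j=\gamma_{j+1}-\gamma_j$ and $\pi_j=F_\theta(x_{j+1})-F_\theta(x_j)$. Then
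\[
p_n=\frac{n!}{\prod_jn_j!}\prod_{j=1}^mF_\theta'(x_j)\prod_{j=0}^m\pi_j^{n_j},\qquad n_j=nq_j+O(1).
\]
Let $I=\sum_jq_j\log(q_j/\pi_j)$ for ordered $x$, and $I=\infty$ otherwise. Its Hessian at $b(\theta)$ is positive definite, because $x\mapsto(F_\theta(x_j))_j$ is a local diffeomorphism. By Stirling's formula,
\[
a_n=C_n\prod_jF_\theta'(x_j)\prod_j\pi_j^{n_j-nq_j},\qquad\log C_n=O(\log n),
\]
which gives [S](ii). Since $\pi_j^{n_j}\le\pi_j^{(n-C)q_j}$, we have $p_n\le n^Ce^{-(n-C)I}$ for bounded $x$, which gives [S](i).

\medskip
\noindent\textbf{The lattice example of Remark \ref{lattice}.} Let $\theta$ be uniform on $[-1,1]$, and let $\phi(z_1)$ have independent $\N(\theta,1)$ and Bernoulli$(1/2)$ coordinates. Take $\eta(\y)=(0,0.9)$, so that $\eps^*=0.4$. Let $\eps_n=0.2$, and let $n$ run through the multiples of $10$.

Put $X=\sqrt n\,\eta_1(\z)$ and $B=n\eta_2(\z)$. On $|X|\le0.2\sqrt n$, and up to an exponentially small relative error, $X$ has a flat prior predictive density and $\sqrt n\theta-X$ is standard normal and independent of $(X,B)$. Given $X=x$, acceptance means $|B-0.9n|\le n(0.04-x^2/n)^{1/2}$. The left end of this interval for $B$ is $0.7n+2.5x^2+o(1)$, and is never below $0.7n+2.5x^2$.

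The ratio $P[B=j+1]/P[B=j]$ is at most $3/7$ for $j\ge0.7n$, and tends to $3/7$ for $j=0.7n+O(1)$. By dominated convergence, the accepted $X$ has limiting density proportional to $(3/7)^{\lceil2.5x^2\rceil}$. The posterior law of $\sqrt n\theta$ converges to the convolution of this law with $\N(0,1)$. By Cram\'er's decomposition theorem, that limit is not Gaussian.

\end{document}
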